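\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\s{\sigma}
\def\lc{\lambda_{c}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title{Brownian ratchets driven by rarely nucleated hydrolysis waves
are fastest on a critical track}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze a particle pushed by the domain walls of a track whose sites
hydrolyze at rate $k_{+}$ if their left neighbor is hydrolyzed, and at rate
$k_{-}$ otherwise. The maximal velocity of this ratchet, and the rate
$k_{+}^{*}$ that attains it, have been known only from mean field theory and
fits to simulations. We determine both rigorously in the limits of slow and
fast nucleation. As $k_{-}\to 0$, the optimal rate converges to the critical
point of the one-sided contact process, and the maximal velocity converges to
the speed of its critical fronts. The limiting velocity vanishes below the
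critical point and jumps there to its supremum. As $k_{-}\to\infty$, we find
$k_{+}^{*}\sim(1+\sqrt{2})k_{-}$ and a maximal velocity asymptotic to
$(6-4\sqrt{2})/k_{-}$.
\end{abstract}

\maketitle

Directed molecular motion does not require the moving object to consume fuel
in a conformational cycle. The free energy can instead be released in the
track. Collagenase, for example, rectifies its diffusion by cutting the fibril
behind it \cite{SAFF}, a mechanism captured by solvable burnt bridge models
\cite{BB}. Waves of ATP hydrolysis along a RecA filament have likewise been
proposed to move Holliday junctions \cite{KLAP}. In the second example the
track is an interacting system far from equilibrium, and its steady state is
not known explicitly.

Lakhanpal and Chou \cite{LC} reduced wave-driven transport to a lattice model
with a cooperative hydrolysis rate $k_{+}$ and a nucleation rate $k_{-}$.
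Using simulations and a finite-segment mean field theory, they found that the
velocity $V$ of the load has a maximum $V_{max}$ at a finite rate $k_{+}^{*}$.
Their main quantitative results are the fits
\begin{equation}
\begin{array}{lll}
V_{max}\approx 1.68\,e^{-1.84k_{-}^{0.29}},\quad & k_{+}^{*}\approx 3.3
& (k_{-}<0.1),\\[4pt]
V_{max}\approx 0.315/(k_{-}+0.469),\quad &
k_{+}^{*}\approx 1.24+2.67k_{-}\quad & (k_{-}>1).
\end{array}
\label{FIT}
\end{equation}
To our knowledge these constants have not since been derived or explained.

At $k_{-}=0$ the track is the one-sided contact process \cite{HARRIS,SCH},
which has a critical rate $\lc\in(0,\infty)$. Costa, Blythe and Evans
\cite{CBE} simulated this process with an active boundary and no load. They
observed that the front velocity jumps at $\lc$ from zero to a value $v_{c}$.
They quote $\lc=3.3055(5)$ and estimate $v_{c}\approx1.795$, with values from
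$1.70$ to $1.84$ compatible with their data. Laws of large numbers are known
for walkers and barriers coupled to {\it supercritical} symmetric contact
processes \cite{HS,BETH,AV}. At criticality, slowly decaying correlations make
such problems harder \cite{BETH}.

In this Letter, we prove that the critical point controls the ratchet. We
maximize over the forward-biased range $k_{+}\geq k_{-}$ and let $k_{+}^{*}$
be any maximizer. Our main result is
\begin{equation}
\lim_{k_{-}\to0}k_{+}^{*}=\lc,\qquad \lim_{k_{-}\to0}V_{max}=v_{c}.
\label{MAIN}
\end{equation}
We also show that at fixed asymmetry $\Delta=k_{+}-k_{-}$,
\begin{equation}
\lim_{k_{-}\to0}V=
\begin{cases}0,&\Delta<\lc,\\ u(\Delta),&\Delta>\lc,\end{cases}
\label{JUMP}
\end{equation}
where $u$ is nonincreasing, is smaller than $v_{c}$, and tends to $v_{c}>1$ as
$\Delta\downarrow\lc$. In the opposite limit $k_{-}\to\infty$, we obtain
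\begin{equation}
V_{max}=\frac{6-4\sqrt{2}}{k_{-}}+O(k_{-}^{-2}),\qquad
k_{+}^{*}=(1+\sqrt{2})k_{-}+O(k_{-}^{1/2}).
\label{FAST}
\end{equation}
No closure approximation or scaling hypothesis is used.

We begin by specifying the model. Each site $x\in\mathbb{Z}$ is hydrolyzed
($\s_{x}=1$, ``full'') or unhydrolyzed ($\s_{x}=0$, ``empty''). A full site
empties at rate $k_{0}=1$, which fixes the unit of time. An empty site fills
at rate $k_{-}+\Delta\s_{x-1}$. The particle, at position $X_{t}$ with
$X_{0}=0$, does not act on the track. Whenever the site beneath it fills, it
is displaced by $\s_{X-1}-\s_{X+1}$. It thus steps forward out of the local
configuration $100$ and backward out of $001$. This is the case without
slippage ($f_{\pm}=1$ in Ref.~\cite{LC}), to which Eq.~\ref{FIT} refers.

We generate the track by Harris' graphical construction \cite{HARRIS}. Each
site $x$ receives three independent Poisson streams of marks. {\it Resets}, of
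rate $1$, empty it. {\it Nucleations}, of rate $k_{-}$, fill it. {\it Arrows}
from $x-1$, of rate $\Delta$, fill it if $x-1$ is full. A {\it path} is a
trajectory that avoids resets and jumps only along arrows. Paths are defined
whether or not their sites are full. A space-time point is full exactly when a
path leads to it from a nucleation or from an initially full site.

Four elementary properties will be used repeatedly.
(i) Adding full sites, arrows or nucleations makes the track fuller at all
later times.
(ii) Two paths that exchange order must meet.
(iii) The rotation $(x,t)\to(-x,-t)$ preserves the law of the set of paths.
(iv) Chains of arrows advance no faster than a Poisson process. The law of the
history of a bounded space-time region is therefore jointly continuous in the
initial state and the rates, also at $k_{-}=0$.
Below, $C$ and $c$ are positive constants that may depend on the parameters
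held fixed.

We first study the track with no particle and no nucleation. The critical rate
$\lc$ is the infimum of those $\Delta$ for which the cluster of a single full
site survives forever with positive probability. We use one deep result:
{\it at $\Delta=\lc$, the cluster of a finite set dies out almost surely}.
This is a case of the theorem of Bezuidenhout and Gray on translation
invariant, finite-range attractive spin systems, which extends that of
Bezuidenhout and Grimmett to rates without reflection symmetry \cite{BG}. The
other facts that we need, Eqs.~\ref{EDGE}--\ref{Q}, follow from the classical
edge methods of Refs.~\cite{D80,DG,D84,LIG}; see Ref.~\cite{SCH} for
asymmetric rates. We include the arguments in the form required here.

Let $r_{t}$ be the rightmost site reached at time $t$ by paths from
$(-\infty,0]$, and $l_{t}$ the leftmost site reached from $[0,\infty)$. The
subadditive ergodic theorem \cite{D80,LIG} gives almost sure limits
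\begin{equation}
\alpha=\lim_{t\to\infty}\frac{r_{t}}{t}=\inf_{t}\frac{\E r_{t}}{t}
\in[-\infty,\Delta],\qquad
\beta=\lim_{t\to\infty}\frac{l_{t}}{t}=\sup_{t}\frac{\E l_{t}}{t}
\in[1,\infty].
\label{EDGE}
\end{equation}
Here $\beta\geq1$ because the leftmost site is reset at unit rate. The means
$\E r_{t}$ and $\E l_{t}$ are continuous and monotone in $\Delta$. Hence
$\alpha$ is nondecreasing and upper semicontinuous, while $\beta$ is
nonincreasing and lower semicontinuous. For $a>\alpha$ and $b<\beta$,
\begin{equation}
\P(r_{t}>at+h\ \mbox{for some }t)+\P(l_{t}<bt-h\ \mbox{for some }t)
\leq Ce^{-ch}.
\label{LD}
\end{equation}
To see this, choose $T$ with $\E r_{T}<aT$ and $\E l_{T}>bT$. Refill the
half-line that ends at the edge at each multiple of $T$, and apply the
exponential Chebyshev inequality to the resulting random walk.

The decrease of $\beta$ is strict. Following Durrett's argument for the right
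edge \cite{D80}, add extra arrows at rate $h$. Let $l'_{t}\leq l_{t}$ be the
new edge and $\tau$ the first time that the edges differ. At time $\tau$ the
enriched track has a full site $x$ to the left of the entire original full set
$A$. Write $l^{B}$ for the left edge at time $t\geq\tau$ grown from a set $B$
at time $\tau$ with the original arrows only, with $l^{B}=\infty$ upon
extinction. Then
\[
l_{t}-l'_{t}\geq(l^{A}-l^{\{x\}})^{+}\geq(l^{[x+1,\infty)}-l^{\{x\}})^{+}
=l^{[x+1,\infty)}-l^{[x,\infty)}.
\]
The last expression has mean $1$, so $\E(l_{t}-l'_{t})\geq\P(\tau\leq t)$.
Edges that coincide at a site $y$ are separated by a reset at $y+1$, an extra
arrow into $y+1$, and a reset at $y$, in this order. In a unit time interval
this sequence occurs, with no other resets at these sites or arrows into
$y+1$, with probability $he^{-2-\Delta-h}/6$. Dividing $[\Delta,\Delta']$ into
steps of size $h$, and letting first $h\to0$ and then $t\to\infty$, we obtain
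\begin{equation}
\beta(\Delta)\geq\beta(\Delta')+\tfrac{1}{6}e^{-2-\Delta'}(\Delta'-\Delta),
\qquad\Delta<\Delta'.
\label{STRICT}
\end{equation}

The two edge speeds coincide at the critical point. Survival of the cluster of
the origin forces $l_{t}\leq r_{t}$, so $\beta\leq\alpha$ above $\lc$, and by
semicontinuity also at $\lc$. Suppose that $\beta<m<\alpha$ at $\lc$. For
large $n$, with positive probability, the right edge from $(-\infty,n]$ stays
above $mt$ and the left edge from $[-n,\infty)$ stays below $mt$ for all $t$.
By (ii), these edges are the extreme sites of the cluster of $[-n,n]$ while it
lives, and they would exchange order at its extinction. The critical cluster
would then survive, which is impossible. Together with Eq.~\ref{STRICT}, this
gives
\begin{equation}
v_{c}\equiv\alpha(\lc)=\beta(\lc)>1,\qquad
\alpha\leq v_{c}<\beta\ \ (\Delta<\lc),\qquad
\beta<v_{c}\leq\alpha\ \ (\Delta>\lc).
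\label{VC}
\end{equation}

Below $\lc$, Eqs.~\ref{LD} and \ref{VC} show that $\P(l_{t}\leq r_{t})$ decays
exponentially. The lifetime of a single-site cluster therefore has an
exponential tail, and by (iv) so does the distance that it travels. Summing
over the starting sites $x\leq0$ yields
\begin{equation}
\E\sup_{t}r_{t}<\infty,\qquad\Delta<\lc.
\label{SUB}
\end{equation}

For $\Delta\geq\lc$, each edge speed is realized by nearly straight paths. For
$v=\alpha$ or $v=\beta$, and any $\delta>0$,
\begin{equation}
\P\big(\mbox{some path $\gamma$ has }|\gamma_{t}-vt|\leq\delta L
\mbox{ for all }t\in[0,L]\big)\to1\qquad(L\to\infty).
\label{TUBE}
\end{equation}
For $v=\alpha$, take a path from $(-\infty,0]$ to $(r_{L},L)$. It is bounded
above by $r_{t}$. Now fix an integer $K>2\alpha/\delta$ and times
$t_{j}=jL/K$. The right edge started at time $t_{j}$ from
$(-\infty,\alpha t_{j}-\delta L/2]$ ends at $\alpha L-\delta L/2+o(L)$, which
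is less than $r_{L}$ with probability tending to one. Hence
$\gamma_{t_{j}}>\alpha t_{j}-\delta L/2$ for all $j$. Since $\gamma$ is
nondecreasing, Eq.~\ref{TUBE} follows. For $v=\beta$, use a path from
$[0,\infty)$ to $(l_{L},L)$ and reverse the inequalities.

Above $\lc$, the probability $q(n)$ that the cluster of $n$ adjacent sites
dies out satisfies
\begin{equation}
q(n)\leq Ce^{-cn},\qquad\Delta>\lc.
\label{Q}
\end{equation}
This follows from the block construction of Refs.~\cite{DG,D84} in the frame
of velocity $(\alpha+\beta)/2$. Put $a=(\alpha-\beta)/2>0$ and place vertices
at $(iaL/2,jL)$ with $i+j$ even. Call a vertex open if each of the two lines
of velocity $\pm a$ through it is followed by a path, within distance $aL/20$,
during $[(j-\frac12)L,(j+1)L]$. By (ii), these two paths meet within $L/20$ of
time $jL$. If vertex $(i\pm1,j+1)$ is also open, its path of velocity $\mp a$
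meets the first vertex's path of velocity $\pm a$ within $L/20$ of time
$(j+\frac34)L$. An infinite chain of open vertices thus contains an infinite
path. The range of dependence between vertices is bounded uniformly in $L$,
and by Eq.~\ref{TUBE} their probability of being open tends to one. For such
oriented percolation with $L$ large, the probability that none of $n$
consecutive vertices starts an infinite chain is exponentially small in $n$
\cite{D84,LSS}. This proves Eq.~\ref{Q}.

We now restore the nucleations, $k_{-}>0$, and add the particle. By
compactness and (iv), the track seen from the particle has a steady state. Let
$Q_{100}$ and $Q_{001}$ be the probabilities, in any steady state, of the
indicated triplets centered on the particle. We show that for every initial
track $\s$,
\begin{equation}
\sup_{t}|\E_{\s}X_{t}-Vt|\leq C\quad\mbox{and}\quad
X_{t}/t\to V\ \mbox{almost surely},\qquad
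V=k_{+}Q_{100}-k_{-}Q_{001}.
\label{LLN}
\end{equation}

The number of steps up to time $t$ is at most the number $N_{t}$ of arrows and
nucleations that hit the particle's current site. This is a Poisson process of
rate $k_{+}$. Run two systems with the same marks. Their tracks can differ at
$(x,t)$ only if paths from time $0$ to $(x,t)$ exist and none carries a
nucleation, which has probability at most $e^{-k_{-}t}$. The particles move
together up to and including the first time $\tau$ at which the tracks differ
within distance one of them. With $M_{j}=\lceil2k_{+}(j+1)\rceil$,
\[
\P(j\leq\tau<j+1)\leq\P(N_{j+1}>M_{j})+(2M_{j}+3)(1+\Delta)e^{-k_{-}j},
\]
where $1+\Delta$ is the mean number of sites from which a chain of arrows
reaches a given site in unit time. The bound is summable. If the tracks agree
initially on $[-n,n]$, each probability on the left tends to zero as
$n\to\infty$, uniformly in the tracks. Hence $\P(\tau<\infty)\leq1/2$ for some
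$n$.

Two arbitrary tracks are made to agree on $[-n,n]$, without moving the
particles, if during $[0,1]$ each of these sites receives a reset and no other
kind of mark. So with a probability $p>0$, independent of the tracks, this
event occurs and the coupling never fails afterwards. If either stage fails,
we restart with each system in the frame of its own particle. The mean
separation accumulated up to failure is at most $2k_{+}$. The finite quantity
$d=\sup_{s\leq t}\sup_{\s,\s'}(\E_{\s}X_{s}-\E_{\s'}X_{s})$ therefore obeys
$d\leq2k_{+}+(1-p)d$. Since $\E X_{t}=Vt$ in a steady state, the first claim
of Eq.~\ref{LLN} follows.

By this bound, the $j$th increment of the martingale
$\E(X_{n}\,|\,\mbox{history up to time }j)$ is at most $N_{j}-N_{j-1}+C$ in
size. Thus $\mathrm{Var}\,X_{n}=O(n)$. Chebyshev's inequality gives almost
sure convergence along the squares, and $N_{t}$ controls the intermediate
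times. In particular, $V$ is the same in all steady states. It is continuous
in the rates for $k_{-}>0$, because limits of steady states are steady states.

When nucleation is fast, the moment hierarchy in the particle frame can be
controlled without truncating it. Let $\langle\cdot\rangle$ denote a
steady-state average. Put $z_{i}=1-\s_{X+i}$, $z_{A}=\prod_{i\in A}z_{i}$ and
$m_{n}=\sup_{|A|=n}\langle z_{A}\rangle$, so that
$1=m_{0}\geq m_{1}\geq\cdots$. The hopping rates are
$p_{+}=k_{+}(1-z_{-1})z_{0}z_{1}$ and $p_{-}=k_{-}z_{-1}z_{0}(1-z_{1})$.
Stationarity of $\langle z_{A}\rangle$ reads
\begin{equation}
\begin{split}
&\sum_{i\in A}\langle(k_{+}-\Delta z_{i-1})z_{A}\rangle
=\sum_{i\in A}\langle(1-z_{i})z_{A\setminus\{i\}}\rangle+R_{A},\\
&R_{A}=\sum_{\pm}\big\langle p_{\pm}\big({\bf 1}_{0\notin A\pm1}\,z_{A\pm1}
-{\bf 1}_{0\notin A}\,z_{A}\big)\big\rangle,
\end{split}
\label{MOM}
\end{equation}
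where $R_{A}$ accounts for the shift of the frame. Since
$p_{\pm}\leq k_{\pm}z_{0}$, we have $|R_{A}|\leq(k_{+}+k_{-})m_{n+1}$ for
$|A|=n$. On the left of Eq.~\ref{MOM}, the term $i=\min A$ is at least
$k_{+}\langle z_{A}\rangle-\Delta m_{n+1}$, and every other term is at least
$k_{-}\langle z_{A}\rangle$. Hence
\begin{equation}
[k_{+}+(n-1)k_{-}]\,m_{n}\leq n\,m_{n-1}+2k_{+}m_{n+1}.
\label{HIER}
\end{equation}

Suppose that $k_{-}\geq8$. If $(n-1)k_{-}\geq4k_{+}$, inserting
$m_{n+1}\leq m_{n}$ gives $m_{n}\leq2m_{n-1}/k_{-}\leq m_{n-1}/4$. For any $n$
with $m_{n+1}\leq m_{n}/4$, Eq.~\ref{HIER} gives
$[k_{+}/2+(n-1)k_{-}]m_{n}\leq nm_{n-1}$, and so again $m_{n}\leq m_{n-1}/4$.
By downward induction these inequalities hold for all $n\geq1$. Consequently
$m_{n}\leq n!\,(2/k_{+})^{n}$. Equation~\ref{MOM} for $A=\{i\}$ and
$A=\{i,i+1\}$ now yields
\[
|k_{+}\langle z_{i}\rangle-1|\leq m_{1}+2k_{+}m_{2}\leq\frac{18}{k_{+}},
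\qquad
\Big|(k_{+}+k_{-})\langle z_{i}z_{i+1}\rangle-\frac{2}{k_{+}}\Big|
\leq\frac{36}{k_{+}^{2}}+2m_{2}+2k_{+}m_{3}\leq\frac{148}{k_{+}^{2}}.
\]
Substituting into $V=k_{+}\langle z_{0}z_{1}\rangle
-k_{-}\langle z_{-1}z_{0}\rangle-\Delta\langle z_{-1}z_{0}z_{1}\rangle$, we
find
\begin{equation}
\left|V-\frac{2(k_{+}-k_{-})}{k_{+}(k_{+}+k_{-})}\right|
\leq\frac{196}{k_{+}^{2}},\qquad k_{+}\geq k_{-}\geq8.
\label{VIR}
\end{equation}

For $k_{+}\gg k_{-}$ this reduces to the virial estimate $V\sim2/k_{+}$ of
Ref.~\cite{LC}. Because Eq.~\ref{VIR} is uniform in $\rho=k_{+}/k_{-}$, it
also locates the optimum. It states that
$k_{-}V=4/(\rho+1)-2/\rho+O(1/k_{-})$. The leading term has a unique,
nondegenerate maximum $6-4\sqrt{2}$ at $\rho=1+\sqrt{2}$, and vanishes as
$\rho\to\infty$. This proves Eq.~\ref{FAST}. The exact asymptotic counterparts
of the fitted coefficients $0.315$ and $2.67$ are thus $0.343\ldots$ and
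$2.414\ldots$.

When nucleation is slow, the hierarchy has no small parameter, and we replace
the particle by a simpler object. Call the bond $x$, which joins sites $x$ and
$x+1$, {\it blocked} if at least one of these sites is full. The particle
never steps forward across a blocked bond. A {\it marker} rests on a blocked
bond for as long as that bond stays blocked, and then jumps to the nearest
blocked bond on its right. By construction, a marker cannot overtake any
nondecreasing trajectory that always lies on blocked bonds. In particular,
making the track fuller can only slow it down.

Let $\xi$ be the track without nucleation, started with all sites full, and
let $Z_{t}$ be its marker with $Z_{0}=0$. Since bond $l_{t}$ is blocked,
$Z_{t}\leq l_{t}$. Refilling the track at time $s$ gives
$Z_{s+t}\geq Z_{s}+Z'_{t}$, where $Z'$ is a copy of $Z$ independent of the
history up to $s$. As for the walkers and barriers of Refs.~\cite{HS,AV}, the
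subadditive ergodic theorem (Theorem VI.2.6 of Ref.~\cite{LIG}) applies. For
$\Delta\geq\lc$, almost surely,
\begin{equation}
\lim_{t\to\infty}\frac{Z_{t}}{t}=u(\Delta)\equiv
\sup_{T,M}\frac{\E\min(Z_{T},M)}{T}\leq\beta(\Delta).
\label{U}
\end{equation}
Being a supremum of continuous nonincreasing functions of $\Delta$, the speed
$u$ is nonincreasing and right-continuous. If the actual track also starts
full, it is always at least as full as $\xi$. The particle then cannot cross
bond $Z_{t}$, so $X_{t}\leq Z_{t}$ and
\begin{equation}
V\leq u(\Delta)\leq\beta(\Delta),\qquad\Delta\geq\lc,\quad k_{-}>0.
\label{UP}
\end{equation}

For fixed $\Delta>\lc$, the first inequality becomes an equality as
$k_{-}\to0$. To prove this, start in a steady state. Let $Y_{t}$ be the first
blocked bond with $Y_{t}\geq X_{t}$, and let $G=Y-X$ be the gap ahead of the
particle. A given interval of $n$ sites is empty at time $S$ only if no path
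reaches it from time $0$, or if such paths exist and none carries a
nucleation. By (iii), this has probability at most $q(n)+e^{-k_{-}S}$. Take
$S=n/k_{-}$ and $K=\lceil e^{2}k_{+}S\rceil$, so that
$\P(N_{S}>K)\leq e^{-n}$. Summing over the positions $|X_{S}|\leq K$ and using
Eq.~\ref{Q}, we get, for $k_{-}\leq1$,
\[
\P(G\geq n)\leq e^{-n}+(2K+1)[q(n)+e^{-n}]\leq Cne^{-cn}/k_{-}.
\]
Hence $\langle(G+1)^{2}\rangle=O(\ln^{2}k_{-})$ as $k_{-}\to0$.

Only nucleations can move $Y$ backward. Resets merely unblock bonds. Arrows
can fill the empty stretch $[X,Y]$ only at its left end $X$. If $Y>X$, the
particle then steps forward and $Y$ is unchanged. If $Y=X$, neither moves. A
nucleation affects $Y$ only if it falls in $[X,Y]$, and it lowers $Y$ by at
most $G+1$. The total backward displacement $B$ of $Y$ during $[0,T]$ thus has
mean at most $k_{-}T\langle(G+1)^{2}\rangle$.

Let $\tilde Z_{T}$ be the displacement of a marker started at $Y_{0}$ on a
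track that is filled at time $0$ and uses all the same marks. If $B=0$, then
$Y$ is a nondecreasing trajectory on blocked bonds, so
$Y_{T}-Y_{0}\geq\tilde Z_{T}$. In every case $Y_{T}-Y_{0}\geq-B$. Since $B$ is
an integer and $G$ is stationary with finite mean,
\[
VT=\E(Y_{T}-Y_{0})\geq\E\min(\tilde Z_{T},M)
-(M+1)k_{-}T\langle(G+1)^{2}\rangle.
\]
As $k_{-}\to0$, the last term vanishes and the first tends to
$\E\min(Z_{T},M)$ by (iv). Taking the supremum over $T$ and $M$, and using
Eq.~\ref{UP}, we conclude that
\begin{equation}
\lim_{k_{-}\to0}V=u(\Delta),\qquad\Delta>\lc.
\label{LIM}
\end{equation}

We come now to the central step. The marker falls behind the left edge
whenever a wave catches up with it from the rear. We show that on the critical
track these delays cost no speed:
\begin{equation}
u(\lc)=v_{c}.
\label{KEY}
\end{equation}
The reason is that critical extinction creates long paths of {\it empty}
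sites. They travel at speed $v_{c}$, and they cannot overtake the marker.

Set $\Delta=\lc$ and suppose that $g=v_{c}-u(\lc)>0$. In the comoving
coordinate $y=x-v_{c}t$, the marker is almost surely at $y=-gt+o(t)$. Extend
the marks to negative times, and define the {\it age} of a space-time point as
the supremum of the durations of the paths that end there. By (iii) and
critical extinction, the age of a given point is almost surely finite. For
$L=2,4,8,\ldots$, consider the strip and the window at its top,
\[
S_{L}=\{0\leq t\leq2L,\ -1.7gL\leq y\leq-1.3gL\},\qquad
I_{L}=\{t=2L,\ -1.6gL\leq y\leq-1.4gL\}.
\]
Let $D_{L}$ be the event that all paths starting at times $t\geq0$ and ending
in $I_{L}$ stay inside $S_{L}$, and that some point of $I_{L}$ has an age in
$(L,2L)$. This event can be decided by tracing paths backward from $I_{L}$ and
stopping if one leaves the strip. It therefore depends only on the marks in
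$S_{L}$. The strips are disjoint, so the events $D_{L}$ are independent.

Almost surely, only finitely many $D_{L}$ occur. On $D_{L}$ there is a path
$\gamma$ in $S_{L}$, defined on $[L,2L]$, whose endpoint cannot be reached
from time $0$. No point of $\gamma$ can then be reached from time $0$, so
$\gamma$ runs entirely over sites that are empty in $\xi$. Each bond that it
crosses is unblocked at the moment of crossing. Since $Z$ is nondecreasing and
always on a blocked bond, $\gamma_{L}\leq Z_{L}$ implies
$\gamma_{2L}\leq Z_{2L}$. But the marker is at $y=-gL+o(L)$ at time $L$, and
at $y=-2gL+o(L)$ at time $2L$. For large $L$ it thus passes from the right of
$S_{L}$ to its left, which excludes $D_{L}$. The second Borel--Cantelli lemma
now gives
\begin{equation}
\sum_{L}\P(D_{L})<\infty.
\label{BC}
\end{equation}

On the other hand, this series must diverge. Let $W_{L}$ be the set of sites
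with $|x|\leq gL/10-1$, and let $F_{L}$ be the event that some site of $W_{L}$
has an age in $(L,2L)$ at time $0$. The window $I_{L}$ contains a translate of
$W_{L}$. By (iii) and Eq.~\ref{LD}, with $a=v_{c}+g/40$, $b=v_{c}-g/40$ and
$h=gL/20$, some path traced back from $I_{L}$ leaves $S_{L}$ with probability
at most $Ce^{-cL}$. Thus
\[
\P(D_{L})\geq\P(F_{L})-Ce^{-cL}.
\]
By Eq.~\ref{TUBE}, with probability tending to one, some site of $W_{L}$ has
age at least $L$. This age is almost surely finite and not a power of two, so
it lies in $(L',2L')$ for some dyadic $L'\geq L$. Since $W_{L}\subset W_{L'}$,
the event $F_{L'}$ occurs. It follows that
\[
\liminf_{L\to\infty}\sum_{L'\geq L}\P(F_{L'})\geq1.
\]
This contradicts Eq.~\ref{BC} and proves Eq.~\ref{KEY}.

It remains to bound the velocity for $\Delta\leq\lc$. First take $k_{-}=0$ and
an arbitrary initial track. A step from $x$ to $x+1$ at time $s$ is caused by
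a path from an initially full site that arrives at $(x,s)$ from the left. This
path cannot have started to the right of the particle, because the particle
never steps onto a full site and so could not have passed it. Hence
$x\leq r_{s}$, and $X_{T}\leq1+\max_{s\leq T}r_{s}$. For $k_{-}>0$ we have
$VT\leq\sup_{\s}\E_{\s}X_{T}$, and this supremum is continuous in the rates by
(iv). For any $\Delta_{0}$ and $T$, therefore,
\begin{equation}
\limsup_{k_{-}\to0}\ \sup_{\Delta\leq\Delta_{0}}V\leq
\frac{1+\E\max_{s\leq T}r_{s}}{T},
\label{RIGHT}
\end{equation}
with the edge evaluated at $\Delta_{0}$. As $T\to\infty$, the right side tends
to zero for $\Delta_{0}<\lc$, by Eq.~\ref{SUB}. For $\Delta_{0}=\lc$ it tends
to $v_{c}$, by Eq.~\ref{EDGE} and the Poisson bound on $r_{s}$.

We can now collect the results. Since $V\geq-k_{-}$, Eq.~\ref{RIGHT} gives the
first line of Eq.~\ref{JUMP}. The second line is Eq.~\ref{LIM}. The stated
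properties of $u$ follow from Eqs.~\ref{VC}, \ref{U} and \ref{KEY}, together
with right-continuity. Choosing $\Delta$ slightly above $\lc$ shows that
$\liminf V_{max}\geq v_{c}$, while Eqs.~\ref{UP} and \ref{RIGHT} show that
$\limsup V_{max}\leq v_{c}$. Finally, fix a small $\delta>0$. On
$\Delta\leq\lc-\delta$ the velocity tends uniformly to zero. On
$\Delta\geq\lc+\delta$ it never exceeds $\beta(\lc+\delta)<v_{c}$. For small
$k_{-}$, the continuous function $V$ therefore attains its maximum, and does
so only where $|\Delta-\lc|<\delta$. This proves Eq.~\ref{MAIN}.

To summarize, we have replaced the fitted laws for the optimal
hydrolysis-wave ratchet by exact limits at both ends of the nucleation range.
The plateau $k_{+}^{*}\approx3.3$ found in Ref.~\cite{LC} is the critical
point of the track, numerically $3.3055(5)$. The limiting velocity, which
Eq.~\ref{FIT} extrapolates to $1.68$, is exactly the critical front speed,
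numerically about $1.8$ \cite{CBE}. The optimum for slow nucleation is thus
set by a phase transition, which is consistent with the loss of accuracy of
finite-segment mean field theory reported for $k_{-}\ll0.1$ \cite{LC}. It also
lies next to a threshold: in the limit $k_{-}\to0$, any fixed reduction of the
asymmetry below $\lc$ stops the load.

Several questions are left open. Our arguments give neither the rate of
convergence in Eq.~\ref{MAIN} nor the limit in Eq.~\ref{JUMP} at exactly
$\Delta=\lc$. They also rely on the absence of slippage, since a wall that can
slip past the particle removes it from the gap in which it travels. The
optimum for $f_{\pm}<1$, or under an external force, requires a separate
analysis.

\end{document}
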